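\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[capitalize]{cleveref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\crefname{equation}{}{}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title{Small free complexes from parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
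  We construct finite free complexes over a polynomial ring in $r$ variables
  which have nonzero homology of finite length and total rank at most $1.934^r$,
  for large $r$ and in characteristic zero or large characteristic.
  This improves the rate $1.9604\ldots$ given by tensor powers of the examples of Iyengar and Walker.
  The complexes come from two-step nilpotent Lie algebras,
  and we show that no such algebra gives a rate below $\sqrt{2+\sqrt3}=1.9318\ldots$.
  Moreover, we obtain the same upper bound for the homology of perfect complexes
  over Artinian complete intersections.
\end{abstract}

\section{Introduction}
Halperin \cite{halperin} conjectured that a finite complex with an almost free action of the $r$-torus
has total rational Betti number at least $2^r$.
Carlsson \cite{carlsson} made a parallel conjecture for free actions of elementary abelian groups.
Both problems lead to finite free differential modules over a polynomial ring
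whose homology has finite length \cite{allday-puppe}.
Avramov, Buchweitz and Iyengar \cite[Conjecture 5.3]{abi} proposed the bound $2^r$ in this algebraic setting.

The algebraic bound holds in two important cases.
Walker \cite{walker} proved it for resolutions of modules when $2$ is invertible,
and VandeBogert \cite{vandebogert} proved it for all finite free complexes
over regular rings of characteristic two.

On the other hand, Iyengar and Walker \cite{iyengar-walker} showed that it fails for complexes
in every other characteristic, as soon as $r\geq 8$.
This leaves the problem of finding what replaces $2^r$.

To state it precisely, let $\K$ be a field and $S=\K[x_1,\dots,x_r]$ with the standard grading.
Consider the bounded complexes $F$ of finitely generated graded free $S$-modules,
with differentials preserving the grading, such that $0<\dim_\K H_*(F)<\infty$.
Denote by $R_\K(r)$ the least value of the total rank $\sum_i\rank F_i$.
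Tensor products show that $R_\K(r+s)\leq R_\K(r)R_\K(s)$.
Hence we have a well-defined growth rate
\begin{equation*}
  \gamma(\K)=\lim_{r\to\infty}R_\K(r)^{1/r}=\inf_{r\geq 1}R_\K(r)^{1/r}.
\end{equation*}
The Koszul complex gives $\gamma(\K)\leq 2$, with equality in characteristic two by \cite{vandebogert}.
In characteristic zero, the examples of \cite{iyengar-walker}
have total rank $\binom{2m+2}{m+1}$ in $2m$ variables.
The best rate among them is $1.9604\ldots$, attained at $m=11$.
We know of no better bound in the literature.

In this article, we lower this rate.

\begin{theorem}
  \label{theorem:complexes}
  There is an integer $p_0$ such that $\gamma(\K)<1.934$
  for every field $\K$ of characteristic zero or of characteristic at least $p_0$.
\end{theorem}

Here is an outline of the construction.
For a finite dimensional Lie algebra $\n$, write $N(\n)=\dim H_*(\n;\K)$ and $b_1(\n)=\dim\n/[\n,\n]$.
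A two-step nilpotent Lie algebra $\n$ gives a complex of total rank $N(\n)$ in $b_1(\n)$ variables.
The examples of Iyengar and Walker correspond to Heisenberg algebras,
and their tensor products to direct products of these.
Thus different central elements involve disjoint sets of variables.
We let many central elements share the same variables,
by taking for $\n$ the nilradical of a maximal parabolic subalgebra of an odd orthogonal Lie algebra.
Kostant's theorem \cite{kostant} then reduces the problem to an estimate of Vandermonde determinants.

The result is nearly optimal among all two-step nilpotent Lie algebras.
We count abelian Lie algebras among them.

\begin{theorem}
  \label{theorem:twoStep}
  Let $\K$ be as in \cref{theorem:complexes}.
  \begin{enumerate}[label={\rm(\arabic*)}]
    \item There are constants $c<1.934$ and $r_0$, independent of $\K$, with the following property.
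      For each $r\geq r_0$, there is a two-step nilpotent Lie algebra $\n$ over $\K$
      with $b_1(\n)=r$ and $N(\n)\leq c^r$.
    \item Every two-step nilpotent Lie algebra $\n$ satisfies
      \begin{equation*}
        N(\n)\geq\Bigl(\sqrt{2+\sqrt3}\Bigr)^{b_1(\n)}=(1.9318\ldots)^{b_1(\n)}.
      \end{equation*}
  \end{enumerate}
\end{theorem}

Part (2) is short, and uses the method of Deninger and Singhof \cite{deninger-singhof}:
one evaluates a graded Euler characteristic on the unit circle.
The main work is in part (1).

The same Lie algebras give perfect complexes with small homology.

\begin{theorem}
  \label{theorem:completeIntersection}
  Let $\K$ be as in \cref{theorem:complexes} and let $r\geq r_0$.
  Let $B=\K[[x_1,\dots,x_r]]/(f_1,\dots,f_r)$,
  where $f_1,\dots,f_r$ is a regular sequence in $(x_1,\dots,x_r)^2$.
  Then there is a bounded complex $P$ of finitely generated free $B$-modules with
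  \begin{equation*}
    0<\dim_\K H_*(P)<1.934^r.
  \end{equation*}
  In particular, this applies to the group algebra of $(\Z/p)^r$
  over a field of characteristic $p\geq p_0$.
\end{theorem}

\begin{remark}
  These results do not determine $\gamma(\K)$.
  We improve the upper bound only,
  and \cref{theorem:twoStep} (2) is a lower bound for one class of complexes, not for all.
  Nor do we obtain a counterexample to the topological conjectures of Halperin and Carlsson,
  since we do not realize our complexes by group actions.
  For the group algebra examples of \cite{iyengar-walker},
  realizability was ruled out by R\"uping and Stephan \cite{ruping-stephan}.
\end{remark}

\cref{section:construction} explains the passage from Lie algebras to complexes.
We define our Lie algebras and compute their homology in \cref{section:definition},
and estimate its dimension in \cref{section:estimate}.
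\cref{theorem:complexes} and \cref{theorem:twoStep} (1) are proved in \cref{section:upperBound},
and \cref{theorem:twoStep} (2) in \cref{section:lowerBound}.
Finally, \cref{section:completeIntersection} contains the proof of \cref{theorem:completeIntersection}.

\tableofcontents

\section{Construction by Iyengar and Walker}
\label{section:construction}
In this section, we put the construction of \cite{iyengar-walker} into the language of Lie algebras.

Let $\n$ be a finite dimensional two-step nilpotent Lie algebra over $\K$.
Put $Z=[\n,\n]$, which is central, and choose a complement $V$.
Then $\n=V\oplus Z$ is graded, with $V$ of weight $1$ and $Z$ of weight $2$.

\begin{proposition}
  \label{proposition:lieToComplex}
  If $r=b_1(\n)$, then $R_\K(r)\leq N(\n)$.
\end{proposition}
\begin{proof}
  Let $U$ be the universal enveloping algebra of $\n$.
  The quotient $S=U/ZU=\K\otimes_{U(Z)}U$ is the polynomial ring $\Sym V$.
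  Let $U\otimes\wedge\n$ be the Chevalley--Eilenberg resolution of the left $U$-module $\K$, and put
  \begin{equation*}
    C=S\otimes_U(U\otimes\wedge\n).
  \end{equation*}
  This is a bounded complex of finitely generated graded free $S$-modules.
  Since $U$ is free over $U(Z)$, we have
  \begin{equation*}
    H_*(C)=\Tor^U_*(S,\K)\cong\Tor_*^{U(Z)}(\K,\K)\cong\wedge Z,
  \end{equation*}
  which is nonzero and finite dimensional.

  Write $C$ as the direct sum of a contractible complex and a minimal complex $F$.
  Then the total rank of $F$ is $\dim H_*(\K\otimes_SC)$.
  The complex $\K\otimes_SC$ is the Chevalley--Eilenberg complex of $\n$ with trivial coefficients,
  so this dimension is $N(\n)$.
\end{proof}

For the Heisenberg algebra of dimension $2m+1$ in characteristic zero,
we have $b_1=2m$ and $N=\binom{2m+2}{m+1}$ \cite{santharoubane}.
These are the ranks found in \cite{iyengar-walker}.

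Note that $b_1$ is additive and $N$ is multiplicative for direct products of Lie algebras.

\section{Definition of $\n_{a,\ell}$ and computation of its homology}
\label{section:definition}

\begin{definition}
  Let $a,\ell\geq 1$ be integers.
  Put $A=\K^a$, and let $W=\K^{2\ell+1}$ carry the standard symmetric bilinear form.
  Define $\n_{a,\ell}=(A\otimes W)\oplus\wedge^2A$, where $\wedge^2A$ is central and
  \begin{equation*}
    [e\otimes w,\,e'\otimes w']=\langle w,w'\rangle\, e\wedge e'
    \qquad(e,e'\in A,\ w,w'\in W).
  \end{equation*}
\end{definition}

This is a two-step nilpotent Lie algebra defined over $\Z$, with derived algebra $\wedge^2A$.
In this section and the next, we take $\K=\C$ and write
\begin{equation*}
  n=a+\ell,\qquad M=2n-1,\qquad r=b_1(\n_{a,\ell})=a(2\ell+1).
\end{equation*}
Then $\n_{a,\ell}$ is the nilradical of the parabolic subalgebra of $\mathfrak{so}_{2n+1}$
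with Levi factor $\mathfrak{gl}_a\oplus\mathfrak{so}_{2\ell+1}$.
We use the following theorem.

\begin{theorem}[{Kostant \cite[Theorem 5.14]{kostant}}]
  \label{theorem:kostant}
  Let $\mathfrak l\oplus\n$ be a standard parabolic subalgebra of a complex semisimple Lie algebra,
  with Levi factor $\mathfrak l$ and nilradical $\n$.
  Let $\rho$ be the half sum of the positive roots.
  Then $H^*(\n;\C)$ is the direct sum of the irreducible $\mathfrak l$-modules of highest weight $w\rho-\rho$,
  where $w$ runs over the elements of the Weyl group such that $w\rho$ is dominant for $\mathfrak l$.
\end{theorem}

For the free two-step nilpotent Lie algebra, which is the limiting case $\ell=0$,
the total dimension was computed by Grassberger, King and Tirao \cite{gkt}.
We need the different range in which $\ell$ is several times larger than $a$.

For a tuple $y=(y_1,\dots,y_a)$ of real numbers, put
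$\Delta(y)=\prod_{i<j}\abs{y_i-y_j}$ and $y^2=(y_1^2,\dots,y_a^2)$.
We use the same notation for finite sets.
Let $Y$ be the set of tuples $y_1>\dots>y_a$ in $\Z+\frac12$
whose absolute values are distinct and at most $M/2$.

\begin{proposition}
  \label{proposition:formula}
  We have
  \begin{equation*}
    N(\n_{a,\ell})
    =\prod_{j=0}^{a-1}\frac{(M-2j)!}{M!\,j!}\;
    \sum_{y\in Y}\Delta(y)\,\Delta(y^2)\prod_{i=1}^a\binom{M}{M/2+y_i}.
  \end{equation*}
\end{proposition}
\begin{proof}
  Put $E_m=\{\frac12,\frac32,\dots,m-\frac12\}$.
  The coordinates of $\rho$ are the elements of $E_n$, and the Weyl group acts by signed permutations.
  Hence the weights $w\rho$ in \cref{theorem:kostant} correspond bijectively to the elements $y\in Y$.
  The first $a$ coordinates of $w\rho$ are $y_1,\dots,y_a$.
  The others are the elements of $E_n\setminus T$ in decreasing order,
  where $T=\{\abs{y_1},\dots,\abs{y_a}\}$.

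  For $T'\subset E_n$, put $D(T')=\Delta(T'^2)\prod_{x\in T'}x$.
  By the Weyl dimension formula, the summand belonging to $y$ has dimension
  \begin{equation}
    \label{equation:weyl}
    \frac{\Delta(y)}{\prod_{j=0}^{a-1}j!}\cdot\frac{D(E_n\setminus T)}{D(E_\ell)}.
  \end{equation}

  We express the second factor in terms of $T$.
  For $x\in E_n$, define
  \begin{equation*}
    \pi(x)=x\prod_{x'\in E_n\setminus\{x\}}\abs{x^2-x'^2}.
  \end{equation*}
  The product of the numbers $\abs{x-x'}$ is $(x-\frac12)!\,(M/2-x)!$,
  and that of the numbers $x+x'$ is $(M/2+x)!/\bigl(2x\,(x-\frac12)!\bigr)$.
  Therefore
  \begin{equation*}
    \pi(x)=\frac12\,(M/2-x)!\,(M/2+x)!=\frac{M!}{2}\binom{M}{M/2+x}^{-1}.
  \end{equation*}
  The same calculation for the largest element of $E_m$ gives $D(E_m)/D(E_{m-1})=(2m-1)!/2$.
  Hence
  \begin{equation*}
    \frac{D(E_n)}{D(E_\ell)}=2^{-a}\prod_{j=0}^{a-1}(M-2j)!.
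  \end{equation*}
  Finally, in $\prod_{x\in T}\pi(x)$ each pair inside $T$ occurs twice,
  and each pair with exactly one element in $T$ occurs once.
  It follows that
  \begin{equation*}
    D(E_n\setminus T)=\frac{D(E_n)\,\Delta(y^2)}{\prod_{x\in T}\pi(x)}.
  \end{equation*}
  Substitute these three formulas into \cref{equation:weyl} and sum over $Y$.
  The signs of the $y_i$ do not affect the binomial coefficients.
\end{proof}

\section{Estimate of the total Betti number}
\label{section:estimate}
In this section, we bound each term in \cref{proposition:formula}.
All constants implied by the symbol $O$ are absolute.

First, we replace the binomial coefficient by a Jacobi weight.

\begin{lemma}
  \label{lemma:binomial}
  Let $y\in\Z+\frac12$ with $\abs y\leq M/2$, and put $s=2y/(\sqrt3M)$.
  Then
  \begin{equation*}
    \binom{M}{M/2+y}\leq 2^M(1-s^2)^{3M/2}.
  \end{equation*}
\end{lemma}
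\begin{proof}
  Put $u=2y/M$, so that $s^2=u^2/3$.
  The entropy bound for binomial coefficients reads
  \begin{equation*}
    \log\binom{M}{M/2+y}\leq M\log2-M\sum_{j\geq1}\frac{u^{2j}}{2j(2j-1)}.
  \end{equation*}
  Since $2j-1\leq 3^{j-1}$ for $j=1$ and for $j=2$, and hence for all $j\geq1$, we have
  \begin{equation*}
    \sum_{j\geq1}\frac{u^{2j}}{2j(2j-1)}
    \geq\sum_{j\geq1}\frac{u^{2j}}{2j\cdot3^{j-1}}
    =-\frac32\log(1-u^2/3).
    \qedhere
  \end{equation*}
\end{proof}

Next, we bound the two Vandermonde determinants against this weight.
Define
\begin{equation*}
  \varphi(\tau)=\frac{\tau(2+\tau)}{4(1+\tau)^2}\qquad(\tau>0).
\end{equation*}
Note that $\varphi$ is increasing and that $\varphi(\tau)/\tau$ is decreasing.

\begin{lemma}
  \label{lemma:vandermonde}
  For $s=(s_1,\dots,s_a)\in[-1,1]^a$, we have
  \begin{equation*}
    \Delta(s)\,\Delta(s^2)\prod_{i=1}^a(1-s_i^2)^{3M/2}
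    \leq e^{O(n\log n)}\prod_{i=1}^{a-1}\varphi(i/M)^{3(a-i)/2}.
  \end{equation*}
\end{lemma}
\begin{proof}
  For an integer $\nu\geq1$, let $P^\nu_j$ be the monic orthogonal polynomial of degree $j$
  for the weight $(1-x^2)^{2\nu}$ on $[-1,1]$.
  It has the parity of $j$.
  By the standard formulas for Jacobi polynomials \cite[Chapter IV]{szego}, its squared norm is
  \begin{equation}
    \label{equation:norm}
    h^\nu_j=h^\nu_0\prod_{i=1}^j\frac{i(i+4\nu)}{(2i+4\nu)^2-1},
    \qquad h_0^\nu\leq2.
  \end{equation}
  The $i$-th factor is $\varphi(i/2\nu)\bigl(1+O(\nu^{-2})\bigr)$.

  If $Q$ is a real polynomial of degree at most $d$, then
  \begin{equation}
    \label{equation:sup}
    \max_{[-1,1]}\abs Q\leq(d+1)\Bigl(\int_{-1}^1Q^2\Bigr)^{1/2}.
  \end{equation}
  Indeed, expand $Q$ in the orthonormal Legendre polynomials.
  The $j$-th one is bounded by $(j+\frac12)^{1/2}$,
  so \cref{equation:sup} follows from the Cauchy--Schwarz inequality.

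  Now put $\mu=n-1$, so that $M=2\mu+1$.
  Since $P^\mu_j$ is monic of degree $j$ in $x$, and $P^{2\mu}_{2j}$ is monic of degree $j$ in $x^2$, we have
  \begin{align*}
    \Delta(s)\prod_{i=1}^a(1-s_i^2)^\mu
      &=\bigl\lvert\det\bigl(P^\mu_j(s_i)(1-s_i^2)^\mu\bigr)\bigr\rvert,\\
    \Delta(s^2)\prod_{i=1}^a(1-s_i^2)^{2\mu}
      &=\bigl\lvert\det\bigl(P^{2\mu}_{2j}(s_i)(1-s_i^2)^{2\mu}\bigr)\bigr\rvert,
  \end{align*}
  where $1\leq i\leq a$ and $0\leq j\leq a-1$.
  All entries are values of polynomials of degree less than $6n$.
  By \cref{equation:sup}, those in the $j$-th column are bounded by
  $6n\,(h_j^\mu)^{1/2}$ and $6n\,(h_{2j}^{2\mu})^{1/2}$, respectively.
  Expanding the determinants and using $3M/2\geq3\mu$, we obtain
  \begin{equation}
    \label{equation:determinants}
    \Delta(s)\,\Delta(s^2)\prod_{i=1}^a(1-s_i^2)^{3M/2}
    \leq(a!)^2(6n)^{2a}\prod_{j=0}^{a-1}\bigl(h_j^\mu\,h_{2j}^{2\mu}\bigr)^{1/2}.
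  \end{equation}

  Let $0\leq j\leq a-1$.
  In the formula \cref{equation:norm} for $h_{2j}^{2\mu}$, pair the factors with indices $2i-1$ and $2i$.
  Since $\varphi$ is increasing, we get
  \begin{equation*}
    h_j^\mu\leq e^{O(1)}\prod_{i=1}^j\varphi(i/2\mu),
    \qquad
    h_{2j}^{2\mu}\leq e^{O(1)}\prod_{i=1}^j\varphi(i/2\mu)^2.
  \end{equation*}
  Moreover, $\varphi(i/2\mu)\leq\frac{M}{M-1}\varphi(i/M)$, because $\varphi(\tau)/\tau$ is decreasing.
  Substituting these bounds into \cref{equation:determinants} proves the lemma.
\end{proof}

For $0<\tau<\frac12$, define
\begin{equation*}
  \Theta(\tau)
  =\frac{6\sqrt3\,\varphi(\tau)^{3/2}}{\tau(1-2\tau)^2}
  =\sqrt{\frac{27\tau}{2}}\cdot\frac{(1+\tau/2)^{3/2}}{(1+\tau)^3(1-2\tau)^2}.
\end{equation*}

\begin{proposition}
  \label{proposition:estimate}
  We have
  \begin{equation*}
    N(\n_{a,\ell})\leq2^r\,e^{O(n\log n)}\prod_{i=1}^{a-1}\Theta(i/M)^{a-i}.
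  \end{equation*}
\end{proposition}
\begin{proof}
  The set $Y$ has at most $(2n)^a=e^{O(n\log n)}$ elements,
  so it suffices to bound one term in \cref{proposition:formula}.
  Put $L=\sqrt3M/2$ and $y=Ls$.
  Since $\sum_{i=1}^{a-1}(a-i)=\binom a2$, we have
  \begin{equation*}
    \Delta(y)\,\Delta(y^2)=\Delta(s)\,\Delta(s^2)\prod_{i=1}^{a-1}L^{3(a-i)}.
  \end{equation*}
  Applying \cref{lemma:binomial} to the $a$ binomial coefficients produces the factor $2^{aM}$.
  As $aM=r+4\binom a2$, this factor is
  \begin{equation*}
    2^{aM}=2^r\prod_{i=1}^{a-1}16^{a-i}.
  \end{equation*}
  For the factorials, we use
  \begin{equation*}
    \prod_{j=0}^{a-1}j!=\prod_{i=1}^{a-1}i^{a-i},
    \qquad
    \prod_{j=0}^{a-1}\frac{M!}{(M-2j)!}\geq\prod_{i=1}^{a-1}(M-2i)^{2(a-i)}.
  \end{equation*}
  Together with \cref{lemma:vandermonde}, these formulas bound each term by
  \begin{equation*}
    2^r\,e^{O(n\log n)}\prod_{i=1}^{a-1}
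    \left(\frac{16\,L^3\,\varphi(i/M)^{3/2}}{i\,(M-2i)^2}\right)^{a-i}.
  \end{equation*}
  Since $16L^3=6\sqrt3M^3$, the expression in parentheses is $\Theta(i/M)$.
\end{proof}

\section{Proof of \cref{theorem:complexes} and \cref{theorem:twoStep} (1)}
\label{section:upperBound}
We specialize to $a=2t$ and $\ell=7t$, where $t$ is a positive integer.
Write $\n_t=\n_{2t,7t}$ and $r_t=b_1(\n_t)=2t(14t+1)$.

\begin{proposition}
  \label{proposition:limit}
  Over $\C$, we have
  \begin{equation*}
    \limsup_{t\to\infty}\frac{\log N(\n_t)}{r_t}
    \leq\log2+\frac17\Bigl(\frac14\log\frac32-\frac{109}{324}\Bigr)
    <\log1.934.
  \end{equation*}
\end{proposition}
\begin{proof}
  Here $n=9t$ and $M=18t-1$.
  As $t\to\infty$, the ratio $a/M$ tends to $\alpha=1/9$, and $M^2/r_t$ tends to $81/7$.
  Write
  \begin{align*}
    \log\Theta(\tau)&=\frac12\log\frac{27\tau}{2}+\psi(\tau),\\
    \psi(\tau)&=\frac32\log(1+\tau/2)-3\log(1+\tau)-2\log(1-2\tau).
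  \end{align*}
  The function $\psi$ is continuous on $[0,\frac12)$,
  and $\log\tau$ is monotone and integrable at $0$.
  Hence the Riemann sums in \cref{proposition:estimate} converge, and we obtain
  \begin{equation}
    \label{equation:integral}
    \limsup_{t\to\infty}\frac{\log N(\n_t)}{r_t}
    \leq\log2+\frac{81}{7}\int_0^\alpha(\alpha-\tau)\log\Theta(\tau)\,d\tau.
  \end{equation}

  The first part of the integral is
  \begin{equation*}
    \int_0^\alpha\frac{\alpha-\tau}{2}\log\frac{27\tau}{2}\,d\tau
    =\alpha^2\Bigl(\frac14\log\frac{27\alpha}{2}-\frac38\Bigr)
    =\frac1{81}\Bigl(\frac14\log\frac32-\frac38\Bigr).
  \end{equation*}
  For the second part, Taylor's formula gives the following bounds for $0\leq\tau\leq1/9$:
  \begin{align*}
    \tfrac32\log(1+\tau/2)&\leq\tfrac34\tau-\tfrac3{16}\tau^2+\tfrac1{16}\tau^3,\\
    -3\log(1+\tau)&\leq-3\tau+\tfrac32\tau^2-\tau^3+\tfrac34\tau^4,\\
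    -2\log(1-2\tau)&\leq4\tau+4\tau^2+\tfrac{16}3\tau^3+\tfrac{72}7\tau^4.
  \end{align*}
  Adding them and using $\tau\leq1/9$ again, we have
  \begin{equation*}
    \psi(\tau)\leq\tfrac74\tau+\tfrac{85}{16}\tau^2+\tfrac{211}{48}\tau^3+\tfrac{309}{28}\tau^4
    \leq\tfrac74\tau+6\tau^2.
  \end{equation*}
  Therefore
  \begin{equation*}
    \int_0^\alpha(\alpha-\tau)\psi(\tau)\,d\tau
    \leq\frac{7\alpha^3}{24}+\frac{\alpha^4}{2}
    =\frac1{81}\Bigl(\frac7{216}+\frac1{162}\Bigr).
  \end{equation*}
  Since $-\frac38+\frac7{216}+\frac1{162}=-\frac{109}{324}$,
  the first inequality of the proposition follows from \cref{equation:integral}.
  For the second one, note that
  \begin{equation*}
    \frac17\Bigl(\frac14\log\frac32-\frac{109}{324}\Bigr)<-0.03357<-0.03356<\log0.967.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of \cref{theorem:twoStep} (1)]
  By \cref{proposition:limit}, we can fix $t$ and $c_1<1.934$
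  such that $N(\n_t)=c_1^{r_t}$ over $\C$.
  The Chevalley--Eilenberg complex of $\n_t$ is defined over $\Z$,
  and its integral homology is finitely generated.
  Choose $p_0$ larger than every prime dividing the order of its torsion subgroup.
  By the universal coefficient theorem, $N(\n_t)$ has the same value
  over every field of characteristic zero or of characteristic at least $p_0$.

  Write $r=qr_t+e$ with $0\leq e<r_t$.
  Let $\n$ be the product of $q$ copies of $\n_t$ and an abelian Lie algebra of dimension $e$.
  Then $b_1(\n)=r$ and
  \begin{equation*}
    N(\n)=2^e\,c_1^{qr_t}\leq2^{r_t}c_1^r.
  \end{equation*}
  Fix $c$ with $c_1<c<1.934$.
  Then $N(\n)\leq c^r$ for all sufficiently large $r$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:complexes}]
  By \cref{theorem:twoStep} (1) and \cref{proposition:lieToComplex},
  we have $R_\K(r)\leq c^r$ for $r\geq r_0$.
  Hence $\gamma(\K)\leq c<1.934$.
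\end{proof}

\section{Proof of \cref{theorem:twoStep} (2)}
\label{section:lowerBound}
In this section, $\K$ may be any field.
Let $\n=\bigoplus_{j\geq1}\n^{(j)}$ be a finite dimensional graded Lie algebra,
and put $m_j=\dim\n^{(j)}$.
The Chevalley--Eilenberg differential preserves the weight.
Computing the Euler characteristic in each weight, we have
\begin{equation*}
  \chi_\n(z):=\prod_{j\geq1}(1-z^j)^{m_j}=\sum_{i,w}(-1)^i\dim H_i(\n;\K)_w\;z^w.
\end{equation*}
Hence, as in \cite{deninger-singhof},
\begin{equation}
  \label{equation:euler}
  \abs{\chi_\n(z)}\leq N(\n)\qquad(z\in\C,\ \abs z\leq1).
\end{equation}

\begin{proof}[Proof of \cref{theorem:twoStep} (2)]
  Grade $\n$ as in \cref{section:construction}, so that
  $\chi_\n(z)=(1-z)^{b_1(\n)}(1-z^2)^{m_2}$.
  At $z=-e^{i\pi/6}$, we have
  \begin{equation*}
    \abs{1-z}=2\cos\frac\pi{12}=\sqrt{2+\sqrt3},
    \qquad
    \abs{1-z^2}=1.
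  \end{equation*}
  Now apply \cref{equation:euler}.
\end{proof}

The proof of \cref{proposition:lieToComplex} also works for a Lie algebra of higher step
which is generated in weight one, with $Z$ replaced by $[\n,\n]$.
In that case $H_*(C)\cong H_*([\n,\n];\K)$.
We do not know whether such algebras give a smaller rate.
They cannot give a rate below $\sqrt e=1.648\ldots$, by the following proposition.

\begin{proposition}
  If a finite dimensional graded Lie algebra $\n$ is generated in weight one,
  then $N(\n)\geq e^{b_1(\n)/2}$.
\end{proposition}
\begin{proof}
  The polynomial $\chi_\n$ has no zero in the open unit disc, and $\chi_\n(0)=1$.
  Thus $g=\log N(\n)-\log\chi_\n$ is holomorphic there, with $g(0)=\log N(\n)$.
  By \cref{equation:euler}, its real part is non-negative.
  Carath\'eodory's inequality gives $\abs{g'(0)}\leq2g(0)$, and $g'(0)=m_1=b_1(\n)$.
\end{proof}

\section{Proof of \cref{theorem:completeIntersection}}
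\label{section:completeIntersection}
We follow the method of \cite{iyengar-walker},
using all the quadratic forms which define the bracket of $\n$ at once.

\begin{proof}[Proof of \cref{theorem:completeIntersection}]
  Let $\n=V\oplus Z$ be the Lie algebra of \cref{theorem:twoStep} (1), with $\dim V=r$.
  Its Chevalley--Eilenberg cochain algebra is $G=\wedge V^\vee\otimes\wedge Z^\vee$,
  where $dV^\vee=0$ and $dZ^\vee\subset\wedge^2V^\vee$.
  Place $V^\vee$ in homological degree $1$ and $Z^\vee$ in homological degree $3$.
  This does not change any sign, and now $d$ has degree $-1$.
  The filtration by word length in $Z^\vee$ shows that $G$ is a semifree dg module
  over $(\wedge V^\vee,0)$ with a finite basis.

  Let $K$ be the Koszul complex of $B$ on $x_1,\dots,x_r$.
  Since $B$ is a complete intersection, $H_1(K)$ has dimension $r$,
  and $H_*(K)$ is the exterior algebra on $H_1(K)$ \cite{tate,assmus}.
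  Choose cycles in $K_1$ representing a basis of $H_1(K)$.
  They define a quasi-isomorphism of dg algebras $(\wedge V^\vee,0)\to K$.
  Put
  \begin{equation*}
    P=K\otimes_{\wedge V^\vee}G.
  \end{equation*}
  This is a bounded complex of finitely generated free $B$-modules.
  Since $G$ is semifree, the map $G\to P$ is a quasi-isomorphism.
  Therefore
  \begin{equation*}
    0<\dim_\K H_*(P)=N(\n)<1.934^r.
  \end{equation*}
  For the last assertion, note that the group algebra of $(\Z/p)^r$ in characteristic $p$
  is $\K[[x_1,\dots,x_r]]/(x_1^p,\dots,x_r^p)$.
\end{proof}

\end{document}
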